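# A Short Proof of the Structure Theorem for Rank One Cohomology Support Loci

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

I. Characters and connections (1. Factoring a character. 2. A logarithmic complex.)

II. Hodge theory (1. Orbifold forms. 2. The stability theorem.)

III. Structure of the loci (1. Maps to tori. 2. Maps to curves.)

References

## Introduction

Let $X$ be a connected space with the homotopy type of a finite complex. A character $\rho\in H^1(X,\mathbb C^*)$ is the monodromy of a rank one local system $\mathbb C_\rho$. Put $h^k(\rho)=\dim H^k(X,\mathbb C_\rho)$. The cohomology support loci are the sets
$$\Sigma^k_m(X)=\{\rho\mid h^k(\rho)\ge m\},\qquad \Sigma^k(X)=\Sigma^k_1(X).$$
They are Zariski closed, because the twisted cellular coboundary matrices depend algebraically on $\rho$.

From now on $X=\bar X-D$, where $\bar X$ is a connected compact Kähler manifold of dimension $n$ and $D$ is a normal crossing divisor. Our purpose is to give a short proof of the following.

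**Theorem.** *For all $k,m\ge0$ there are finitely many unitary characters $\rho_i$, and holomorphic maps $f_i\colon X\to T_i$ to complex tori (in the sense explained below), with*
$$\Sigma^k_m(X)=\bigcup_i\rho_i\,f_i^*H^1(T_i,\mathbb C^*).$$

Arapura [A2] proved this when $X=\bar X$ or $H^1(\bar X,\mathbb C)=0$, and more generally when the mixed Hodge structure on $H^1(X)$ is pure. We need no such hypothesis. His theorem on $\Sigma^1$, which extends work of Beauville [Be], can therefore be deduced from the first.

**Theorem.** *The set $\Sigma^1(X)$ is the union of finitely many unitary characters and finitely many sets $\tau\, g^*H^1(C,\mathbb C^*)$, where $\tau$ is a torsion character and $g\colon X\to C$ is an admissible map onto a smooth curve.*

The compact case of the first theorem goes back to Green and Lazarsfeld [GL2]; see also [A1], [S]. For open $X$, the proof in [A2] builds $\mathbb C$-mixed Hodge complexes out of the real analytic log complex and $L^2$ theory. Budur and Wang [BW2] showed, without purity, that the components are translated subtori. They use a compactified de Rham moduli space, the Ax–Lindemann theorem and Simpson's Betti–de Rham sets, and their theorem makes no assertion about the translating characters. Cao, Deng, Hacon and Păun [CDHP] reproved that result by developing Hodge theory for a Higgs Laplacian, acting on forms and currents, for metrics with Poincaré and conic singularities. When $X$ is quasiprojective or compact, the translations can be taken to be torsion [S], [BW1], [W]; see [ACM] for $k=1$. That refinement is not part of Arapura's theorem, and we obtain it only when $H^1(\bar X,\mathbb C)=0$.

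Our proof of the first theorem has two Hodge theoretic inputs: the decomposition of $H^1(X,\mathbb C)$, and the classical $\partial\bar\partial$-lemma on compact Kähler orbifolds. We write a character as $\rho=u\,e^{\theta+\phi}$, where $u$ is unitary with finite local monodromy, $\theta$ is a holomorphic form, and $\phi$ is a logarithmic form whose class has type $(1,1)$. A spectral sequence gives a bound $h^k(\rho)\le c$, where $c$ is the dimension of an $E_2$ term. This term turns out not to involve $\phi$, and it is unchanged when $\theta$ is rescaled. The $\partial\bar\partial$-lemma shows that the bound is attained whenever $\phi$ is small, imaginary and has rational residues. These special values are Zariski dense in the family $u\,e^{t\theta+\phi}$, so the whole family lies in $\Sigma^k_c(X)$. Thus we never need harmonic theory for a Higgs field with poles. The theorem follows by looking at the stabilizer of a component.

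Several ingredients are borrowed. Rescaling $\theta$ is the method of [A1], [S], [A2]. The degeneration argument is that of [GL1], which is recalled in [A2] as a quick proof in the compact case. Treating rational residues by taking roots is in the spirit of Esnault and Viehweg [EV], and rational weights with conic metrics also appear in [CDHP]. Libgober [L] and Budur [Bu] used the fact that the Deligne extension stays fixed as the residues of a unitary connection vary. The passage to curves follows the outline of [Be] and [A2], with direct images used as in Dimca [Di]; like [A2], it quotes a theorem of Timmerscheidt. What we add is the comparison of an arbitrary character with the special ones, in theorem 2.2 of chapter II.

### Notation and terminology

An *affine torus* is a product of copies of $\mathbb C^*$. As in [A2], a *complex torus* is an extension of a compact complex torus by an affine torus, and a *curve* is a compact Riemann surface minus a finite set. A surjective holomorphic map $X\to C$ to a curve is *admissible* if it extends to a map $\hat X\to\bar C$ with connected fibers, where $\hat X$ is a Kähler compactification of $X$ dominating $\bar X$.

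After blowing up inside $D$, we may assume that its components $D_i$ are smooth. Let $\gamma_i$ be a small loop around $D_i$. We write $e^x$ for the character obtained by exponentiating $x\in H^1(X,\mathbb C)$. For a character $\rho$ we set
$$\ell(\rho)=\log|\rho|\in H^1(X,\mathbb R),\qquad N(\rho)=\bigcup_{\rho(\gamma_i)\ne1}D_i .$$

## I. Characters and Connections

### 1. Factoring a character

Let $N$ be a union of components of $D$, and let $U=\bar X-N$. With any constant coefficients, $H^1(U)$ is the subgroup of $H^1(X)$ consisting of classes that are trivial on the loops $\gamma_i$ with $D_i\not\subset N$.

We use the following standard facts [D, 3.2]. The forms in $F^1(U)=H^0(\bar X,\Omega^1_{\bar X}(\log N))$ are closed, they embed in $H^1(U,\mathbb C)$, and
$$H^1(U,\mathbb C)=H^{10}\oplus H^{01}\oplus H^{11}(U),\qquad F^1(U)=H^{10}\oplus H^{11}(U).$$
Here $H^{10}\oplus H^{01}$ is the Hodge decomposition of $H^1(\bar X,\mathbb C)$, and $H^{11}(U)=F^1(U)\cap\overline{F^1(U)}\subseteq H^{11}(X)$. The components of a class $x$ are denoted by $x^{10},x^{01},x^{11}$.

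Let $P\subseteq H^{11}(U)$ be the real subspace of forms with imaginary periods. Then $H^{11}(U)=P\oplus\sqrt{-1}P$. For $\psi\in P$, the character $e^\psi$ is unitary and the residues $\operatorname{Res}_i\psi=\psi(\gamma_i)/2\pi\sqrt{-1}$ are real. *The forms with rational residues are dense in $P$.* Indeed, the projection $x\mapsto x^{11}$ preserves the values on the $\gamma_i$, and it maps $2\pi\sqrt{-1}H^1(U,\mathbb Q)$ onto a dense subset of $P$.

Call a character $u$ *special* if it is unitary and every $u(\gamma_i)$ is a root of unity.

**Lemma 1.1.** *Let $\rho$ be a character, $N=N(\rho)$ and $U=\bar X-N$. Then $\rho=u\,e^{\theta+\phi}$, where $u$ is special, $N(u)=N$, $\theta=2\ell(\rho)^{10}$ and $\phi\in H^{11}(U)$.*

**Proof.** On the component of $H^1(U,\mathbb C^*)$ through $\rho$, the condition $N(\tau)=N$ defines a nonempty Zariski open set. Torsion points are Zariski dense in this component, so some torsion character $\tau$ satisfies the condition. Write $\rho=\tau e^{\alpha+\bar\beta+\phi}$ with $\alpha,\beta\in H^{10}$ and $\phi\in H^{11}(U)$. Take $u=\tau e^{\bar\beta-\beta}$ and $\theta=\alpha+\beta$. Then $u$ is unitary and $u(\gamma_i)=\tau(\gamma_i)$. Finally, $\ell(\rho)=\operatorname{Re}(\theta+\phi)$ has $(1,0)$ component $\theta/2$. ∎

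### 2. A logarithmic complex

Fix a special character $u$, and put $N=N(u)$ and $U=\bar X-N$. For $D_i\subset N$, write $u(\gamma_i)=\exp(2\pi\sqrt{-1}a_i)$ with $a_i\in\mathbb Q$ and $0<a_i<1$.

Let $(L,\nabla)$ be the Deligne extension to $\bar X$ of the flat line bundle on $U$ with monodromy $u^{-1}$. Explicitly, suppose that $N=\{z_1\cdots z_s=0\}$ locally, and let $\sigma$ be a nonzero multivalued flat section. Then $L$ is generated by
$$\lambda=z_1^{a_1}\cdots z_s^{a_s}\,\sigma,\qquad\text{and}\qquad\nabla\lambda=\sum a_i\frac{dz_i}{z_i}\otimes\lambda .$$
For $\eta\in F^1(U)$, the connection $\nabla+\eta$ on $L$ has monodromy $(ue^\eta)^{-1}$ and residues $a_i+\operatorname{Res}_i\eta$.

Let $B_1,B_2,\dots$ be the components of $D$ not in $N$. Put $B_J=\bigcap_{j\in J}B_j$, with $B_\emptyset=\bar X$. Each $B_J$ is a compact Kähler manifold, possibly disconnected or empty, on which $N$ cuts out a normal crossing divisor. Define sheaves on $\bar X$ by
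$$K^r=\bigoplus_{p+|J|=r}\Omega^p_{B_J}(\log N)\otimes L .$$
Let $\delta\colon K^r\to K^{r+1}$ be the alternating sum of the restrictions from $B_J$ to the $B_{J\cup\{j\}}$. Operators of degree one on forms, such as $\nabla$ and $\eta\wedge$, will always act on the $J$th summand with the sign $(-1)^{|J|}$. They then anticommute with $\delta$.

**Lemma 2.1.** *If $\eta\in F^1(U)$ and $N(ue^\eta)=N$, then*
$$h^k(ue^\eta)=\dim\mathbb H^{2n-k}(\bar X,K^\bullet;\ \delta+\nabla+\eta).$$

**Proof.** Let $\mathcal L$ be the local system on $U$ with monodromy $(ue^\eta)^{-1}$. By Poincaré duality, it suffices to show that $K^\bullet$ resolves the extension by zero of $\mathcal L|_X$.

Over $U$, the holomorphic Poincaré lemma shows that $K^\bullet$ is quasi-isomorphic to
$$\mathcal L\to\bigoplus_{|J|=1}\mathcal L|_{B_J}\to\bigoplus_{|J|=2}\mathcal L|_{B_J}\to\cdots .$$
On $X$ this is just $\mathcal L$. At a point of $U-X$ it is the augmented cochain complex of a simplex, which is exact.

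Now take a point of $N$ as the origin of coordinates. After multiplying $\lambda$ by a unit, the connection form of $\nabla+\eta$ becomes $\sum c_i\,dz_i/z_i$. By hypothesis $c_1\notin\mathbb Z$. Let $\iota$ be contraction with $z_1\partial/\partial z_1$. In the standard logarithmic basis of $\Omega^\bullet_{B_J}(\log N)\otimes L$, the operator $\iota(\nabla+\eta)+(\nabla+\eta)\iota$ acts on coefficients by $z_1\partial/\partial z_1+c_1$. This is invertible on convergent power series. So the stalk of the complex is exact for each $J$, and hence so is the stalk of $K^\bullet$. ∎

We will study the spectral sequence
$$E_1^{rq}=H^q(\bar X,K^r)\ \Longrightarrow\ \mathbb H^{r+q}(\bar X,K^\bullet;\ \delta+\nabla+\eta).\tag{1}$$
The spaces $E_1^{rq}$ are finite dimensional and do not involve the connection. The differential $d_1$ is the sum of the maps induced by $\delta$, $\nabla$ and $\eta\wedge$.

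## II. Hodge Theory

We keep the special character $u$ and the notation of the last section.

### 1. Orbifold forms

Choose an integer $\nu\ge2$ such that all $\nu a_i$ are integers. Give $\bar X$, and likewise each $B_J$, the orbifold structure with charts
$$z_i=w_i^\nu\quad(i\le s),\qquad z_i=w_i\quad(i>s).$$
The section $\sigma$ is single valued on such a chart, so our local system extends to a unitary flat orbifold line bundle. Let $\mathcal A_J^{pq}$ be the sheaf on $B_J$ of smooth orbifold $(p,q)$-forms with values in this bundle. Its local sections are the expressions $\alpha\otimes\sigma$, with $\alpha$ smooth on a chart, that are invariant under the group $(\mathbb Z/\nu)^s$ of the chart. The operators $\partial$ and $\bar\partial$ act through $\alpha$.

**Lemma 1.1.** *The complex $(\mathcal A_J^{p\bullet},\bar\partial)$ is a fine resolution of $\Omega^p_{B_J}(\log N)\otimes L$. On this sheaf, $\partial$ restricts to $\nabla$.*

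**Proof.** The sheaves admit partitions of unity. Exactness in positive degrees follows from the Dolbeault lemma on a chart, by averaging.

It remains to find the invariant forms $\alpha\otimes\sigma$ with $\alpha$ holomorphic. Expand $\alpha$ in wedge products of the invariant forms $dw_i/w_i=\nu^{-1}dz_i/z_i$ $(i\le s)$ and $dw_i=dz_i$ $(i>s)$. Invariance means that, for $i\le s$, the exponent of $w_i$ in every monomial of every coefficient is congruent to $\nu a_i$ modulo $\nu$. Since $0<\nu a_i<\nu$, each coefficient is $\prod w_i^{\nu a_i}$ times a holomorphic function of $z$. Thus $\alpha\otimes\sigma$ is a logarithmic form times $\lambda$. Conversely, a logarithmic form times $\lambda$ is holomorphic on the chart, because $\prod w_i^{\nu a_i}$ cancels the poles. The last assertion holds since $\sigma$ is flat. ∎

**Lemma 1.2.** *Global sections of the sheaves $\mathcal A_J^{pq}$ have the following properties.*

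*(a) Every $\bar\partial$-cohomology class has a $\partial$-closed representative.*

*(b) If $\partial\alpha=\bar\partial\alpha=0$, and $\alpha$ is either $\partial$-exact or $\bar\partial$-exact, then $\alpha$ lies in the image of $\bar\partial\partial$.*

**Proof.** We first check that the orbifolds are Kähler. Let $\omega$ be a Kähler form on $\bar X$. Let $\xi_i$ be the canonical section of $\mathcal O(D_i)$, and give this bundle a smooth metric. Consider
$$\omega_\epsilon=\omega+\epsilon\sum_{D_i\subset N}\sqrt{-1}\,\partial\bar\partial\|\xi_i\|^{2/\nu}.$$
On a chart, $\|\xi_i\|^{2/\nu}=h_i|w_i|^2$ for $i\le s$, with $h_i$ smooth and positive. So $\omega_\epsilon$ is smooth there. At any point of the chart, $\omega$ is semipositive, and its null space is spanned by the $\partial/\partial w_i$ with $i\le s$ and $w_i=0$. For these $i$, the $i$th term of the sum equals $\sqrt{-1}\,h_i\,dw_i\wedge d\bar w_i$ at that point. The other terms are locally pulled back from smooth forms on $\bar X$, so they vanish on the null space. The sum is therefore positive on the null space. By compactness, $\omega_\epsilon$ is positive for small $\epsilon>0$. It restricts to an orbifold Kähler form on each $B_J$.

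The rest is the usual argument. The Hodge theorem, that is, the existence of a harmonic projection and a Green operator $G$, holds for forms with values in a Hermitian holomorphic bundle on a compact complex orbifold [Ba1], [Ba2]. The Kähler identities are local, and they hold here because $\sigma$ is flat of constant norm. So the Laplacians of $\partial$ and $\bar\partial$ agree, and harmonic representatives give (a). A form as in (b) has no harmonic part, so $\alpha=\bar\partial\bar\partial^*G\alpha=\partial\partial^*G\alpha$. Substituting the second expression into the first gives $\alpha=-\bar\partial\partial(\bar\partial^*G\partial^*G\alpha)$. ∎

### 2. The stability theorem

**Proposition 2.1.** *The operator $\nabla$ induces zero on $E_1$. If $\eta=\theta\in H^{10}$, then the spectral sequence (1) degenerates at $E_2$.*

**Proof.** The first statement follows from lemmas 1.1 and 1.2(a). For the second, put
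$$A^{rq}=\bigoplus_{p+|J|=r}\Gamma(\mathcal A_J^{pq}),\qquad\kappa=\delta+\theta .$$
The operators $\partial$, $\bar\partial$, $\kappa$ have square zero and anticommute with one another. By lemma 1.1, (1) is the spectral sequence of the double complex $(A,\ \partial+\kappa,\ \bar\partial)$.

By lemma 1.2(a), a class in $E_2^{rq}$ is represented by some $\alpha_0\in A^{rq}$ such that $\partial\alpha_0=\bar\partial\alpha_0=0$ and $\kappa\alpha_0$ is $\bar\partial$-exact. We construct $\partial$-exact elements $\alpha_j\in A^{r+j,q-j}$, for $j\ge1$, with
$$\bar\partial\alpha_j=-\kappa\alpha_{j-1}.$$
Lemma 1.2(b), applied to the components of $\kappa\alpha_0$, gives $\alpha_1$. Once $\alpha_j$ has been found, $\kappa\alpha_j$ is $\partial$-exact and $\bar\partial\kappa\alpha_j=\kappa^2\alpha_{j-1}=0$. So the same lemma gives $\alpha_{j+1}$.

The finite sum $\alpha_0+\alpha_1+\cdots$ is killed by $\partial+\kappa+\bar\partial$. Hence all the higher differentials vanish on the class of $\alpha_0$. ∎

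**Theorem 2.2.** *Let $\rho\in\Sigma^k_m(X)$ and $U=\bar X-N(\rho)$. Then*
$$\rho\cdot\exp\big(\mathbb C\,\ell(\rho)^{10}+H^{11}(U)\big)\subseteq\Sigma^k_m(X).$$

**Proof.** Write $\rho=ue^{\theta+\phi}$ as in lemma 1.1 of chapter I, and form $L$, $\nabla$ and $E_1$ from $u$. Let $c$ be the dimension of the cohomology of $(E_1,\delta+\theta)$ in total degree $2n-k$. For $t\in\mathbb C^*$, multiplying the summands of form degree $p$ by $t^p$ identifies this complex with $(E_1,\delta+t\theta)$.

Let $P_0$ be the set of $\psi\in P$ for which all the numbers $a_i+\operatorname{Res}_i\psi$, $D_i\subset N$, are rational and lie in $(0,1)$. It is dense in a neighborhood of $0$ in $P$. For $\psi\in P_0$, the character $ue^\psi$ is special, $N(ue^\psi)=N$, and the associated Deligne extension is $(L,\nabla+\psi)$. Thus replacing $u$ by $ue^\psi$ may change the integer $\nu$, but it leaves the sheaves $K^r$, the spaces $E_1^{rq}$ and the map $\delta$ unchanged. Proposition 2.1, applied to $ue^\psi$, has two consequences.

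First, together with lemma 2.1 of chapter I, it gives
$$h^k(ue^{t\theta+\psi})=c\qquad(t\in\mathbb C^*,\ \psi\in P_0).\tag{2}$$

Second, $\nabla+\psi$ induces zero on $E_1$. So does $\nabla$, and therefore so does $\psi\wedge$. Since $P_0$ spans $H^{11}(U)$ over $\mathbb C$, the operator $\phi\wedge$ also induces zero. Hence for $\eta=\theta+\phi$, the spectral sequence (1) has $d_1=\delta+\theta$. Its abutment is no larger than its $E_2$ term, so
$$m\le h^k(\rho)\le c.\tag{3}$$

By (2) and (3), the holomorphic map
$$\mathbb C\times H^{11}(U)\to H^1(X,\mathbb C^*),\qquad(t,\psi)\mapsto ue^{t\theta+\psi},$$
sends $\mathbb C^*\times P_0$ into $\Sigma^k_m(X)$. The equations of $\Sigma^k_m(X)$ pull back to entire functions, which by continuity vanish for all $t$ and all small $\psi\in P$. Since $P$ is a real form of $H^{11}(U)$, they vanish identically. The image of the map is the coset in the statement. ∎

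## III. Structure of the Loci

### 1. Maps to tori

The affine subtori of $H^1(X,\mathbb C^*)$ are the groups $\exp(\Lambda_{\mathbb C})$, where $\Lambda\subseteq H^1(X,\mathbb Z)$ is a primitive sublattice and $\Lambda_{\mathbb C}=\Lambda\otimes\mathbb C$. In particular, there are countably many. In the language of [A2], the next theorem says that $\Sigma^k_m(X)$ is of exponential Hodge type.

**Theorem 1.1.** *Every irreducible component $V$ of $\Sigma=\Sigma^k_m(X)$ has the form $u\exp(\Lambda_{\mathbb C})$. Here $u$ is unitary, and $\Lambda$ is a primitive sublattice such that $\Lambda_{\mathbb C}$ is the sum of its intersections with $H^{10}$, $H^{01}$ and $H^{11}(X)$.*

**Proof.** Let $S=\exp(\Lambda_{\mathbb C})$ be the identity component of the stabilizer of $V$. Put $N=\bigcup_{\rho\in V}N(\rho)$ and $U=\bar X-N$, so that $V\subseteq H^1(U,\mathbb C^*)$.

Let $S'$ be an affine subtorus not contained in $S$. The Zariski closed set $\{\rho\in V\mid\rho S'\subseteq\Sigma\}$ is a proper subset of $V$. Otherwise $VS'$ would be an irreducible subset of $\Sigma$ containing $V$, hence equal to $V$. Call $\rho\in V$ *general* if it lies in none of these sets and $N(\rho)=N$. By Baire's theorem, general points are dense in $V$ for the classical topology.

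Let $\rho$ be general. The Zariski closure of the connected group $\exp(\mathbb C\,\ell(\rho)^{10}+H^{11}(U))$ is an affine subtorus $S'$. By theorem 2.2 of chapter II, $\rho S'\subseteq\Sigma$. Therefore $S'\subseteq S$, which means that
$$\ell(\rho)^{10}\in\Lambda_{\mathbb C},\qquad H^{11}(U)\subseteq\Lambda_{\mathbb C}.\tag{4}$$
By continuity, (4) holds for all $\rho\in V$. Now $\ell(\rho)$ is a real class on $U$, and $\Lambda_{\mathbb C}$ is stable under conjugation. So all three components of $\ell(\rho)$ lie in $\Lambda_{\mathbb C}$, and so does $\ell(\rho)$ itself.

Suppose that $\gamma\in H_1(X,\mathbb Z)$ is annihilated by $\Lambda$. The regular function $\rho\mapsto\rho(\gamma)$ then has modulus one on $V$, so it is constant on $V$. Since $S$ is the group of characters trivial on all such $\gamma$, the set $V$ is a single coset of $S$. It contains the unitary character $u=\rho\,e^{-\ell(\rho)}$, for any $\rho\in V$.

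Finally, $\ell(V)=\Lambda_{\mathbb R}$. So the three components of every element of $\Lambda_{\mathbb R}$ lie in $\Lambda_{\mathbb C}$. ∎

**Remark.** If $H^1(\bar X,\mathbb C)=0$, then (4) shows that $V$ is a whole connected component of $H^1(U,\mathbb C^*)$. In that case $u$ can be taken to be torsion.

The next corollary is the first theorem of the introduction. The construction is the usual one for generalized Albanese maps, as in [A2].

**Corollary 1.2.** *Every component of $\Sigma^k_m(X)$ has the form $u\,f^*H^1(T,\mathbb C^*)$, where $u$ is unitary and $f\colon X\to T$ is a holomorphic map to a complex torus.*

**Proof.** With $\Lambda$ as in the theorem, put $F=\Lambda_{\mathbb C}\cap F^1(X)$ and $\Lambda^*=\operatorname{Hom}(\Lambda,\mathbb Z)$. Since $F+\bar F=\Lambda_{\mathbb C}$, the restriction map $\Lambda^*_{\mathbb R}\to F^*$ is injective. Thus $\Lambda^*$ is discrete in $F^*$, and we set $T=F^*/\Lambda^*$.

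Let $\Lambda_0=\Lambda\cap H^1(\bar X,\mathbb C)$ and $F_0=F\cap H^{10}$. Then $(\Lambda_0)_{\mathbb C}=F_0\oplus\bar F_0$ and $F/F_0=(\Lambda/\Lambda_0)_{\mathbb C}$. So $T$ is an extension of the compact torus $F_0^*/\Lambda_0^*$ by the affine torus $\operatorname{Hom}(\Lambda/\Lambda_0,\mathbb C/\mathbb Z)$.

Fix $x_0\in X$, and let $f(x)$ be the functional $\eta\mapsto\int_{x_0}^x\eta$ on $F$. Changing the path by a loop $\gamma$ adds the element of $\Lambda^*$ given by evaluation on $\gamma$. Hence $f\colon X\to T$ is well defined and holomorphic, and $f^*$ is the inclusion of $H^1(T,\mathbb Z)=\Lambda$ in $H^1(X,\mathbb Z)$. Therefore $f^*H^1(T,\mathbb C^*)=\exp(\Lambda_{\mathbb C})$. ∎

### 2. Maps to curves

The isolated points of $\Sigma^1(X)$ are unitary by theorem 1.1. To prove the second theorem of the introduction, we fix a positive dimensional component $V=uS$ of $\Sigma^1(X)$. Let $\Lambda$, $F$ and $f\colon X\to T$ be as above. Then $F\neq0$, so $f$ is not constant.

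We use the following result of Timmerscheidt [T], which extends [D, 3.2] to unitary coefficients.

*Let $\mathcal M$ be the complexification of a real orthogonal local system on $X$. Let $M$ be its Deligne extension, the one whose residues have eigenvalues in $[0,1)$. Then the spectral sequence*
$$H^q(\bar X,\Omega^p_{\bar X}(\log D)\otimes M)\Rightarrow H^{p+q}(X,\mathcal M)$$
*degenerates at $E_1$. It induces the Hodge filtration of a real mixed Hodge structure on $H^k(X,\mathcal M)$ with weights at least $k$.*

**Lemma 2.1.** *For all $\eta,\eta'\in F$, the form $\eta\wedge\eta'$ vanishes identically.*

**Proof.** Unitary characters are Zariski dense in $V$. We may therefore choose the unitary character $u$ so that $h^1(u)$ is the minimum of $h^1$ on $V$.

For $\eta\in\Lambda_{\mathbb C}$, let $d_t$ be the coboundary operator, twisted by $ue^{t\eta}$, of a finite simplicial model of $X$. Its derivative at $t=0$ is cup product with $\eta$, up to sign. As $t$ moves away from $0$, the ranks of $d_t$ cannot drop, and $h^1$ cannot drop either. So the ranks in degrees $0$ and $1$ are constant for small $t$. Every $1$-cocycle $c_0$ thus extends to a holomorphic family $c_t$ with $d_tc_t=0$. Differentiating shows that $\eta\cup c_0$ is a coboundary.

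So cup product with $\Lambda_{\mathbb C}$ annihilates $H^1(X,\mathbb C_u)$. By conjugation it annihilates $H^1(X,\mathcal M)$, where $\mathcal M=\mathbb C_u\oplus\mathbb C_{\bar u}$. This is a nonzero real mixed Hodge structure of positive weights, so its $F^1$ is nonzero. In other words, there is a nonzero $\alpha\in H^0(\Omega^1_{\bar X}(\log D)\otimes M)$.

For $\eta\in F$, the logarithmic $2$-form $\eta\wedge\alpha$ has zero cohomology class. By degeneration it is zero. Hence, at a point of $X$ where $\alpha\ne0$, all the forms in $F$ are multiples of one covector. ∎

**Lemma 2.2.** *There is an admissible map $g\colon X\to C$ such that $f$ is constant on the general fiber of $g$.*

**Proof.** We first find a nonconstant meromorphic function $\varphi$ on $\bar X$ with $d\varphi\wedge\eta=0$ for all $\eta\in F$.

If $F$ contains independent forms $\eta_1,\eta_2$, then lemma 2.1 gives $\eta_2=\varphi\eta_1$. This $\varphi$ works, because both forms are closed. If $F=\mathbb C\eta$, there are two cases. Either $\eta\in H^{10}$, so that $T$ is an elliptic curve and $f$ extends holomorphically to $\bar X$. Or $\eta\in H^{11}(X)$, so that $T=\mathbb C^*$ and $df/f$ is logarithmic, which makes $f$ meromorphic on $\bar X$. In both cases we pull back a nonconstant rational function from $T$.

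By Hironaka's theorem, there is a sequence of blow-ups $\pi\colon\hat X\to\bar X$, with centers over the indeterminacy locus of $\varphi$, after which $\varphi$ is a holomorphic map to $\mathbb P^1$ and $\pi^{-1}D$ still has normal crossings. Let $\hat g\colon\hat X\to\bar C$ be the map with connected fibers given by Stein factorization. The forms of $F$ vanish along a general fiber $\hat\Phi$. So $f\circ\pi$ is constant on the connected manifold $\hat\Phi\cap\pi^{-1}X$.

If $\varphi$ were indeterminate at some $x\in X$, then $\pi^{-1}(x)$ would map onto $\bar C$, and so would meet every fiber. Then $f$ would be identically $f(x)$, which is false. Thus $\pi$ is an isomorphism over $X$. Only finitely many fibers lie in $\pi^{-1}D$, so $C=\hat g(X)$ is a curve. Take $g=\hat g|_X$. ∎

**Theorem 2.3.** *There is a torsion character $\tau$ with $V=\tau\,g^*H^1(C,\mathbb C^*)$.*

**Proof.** By Ehresmann's theorem for the pair $(\hat X,\pi^{-1}D)$, there is a cofinite set $C_0\subseteq C$ over which $g$ is a fiber bundle $X_0\to C_0$ with connected fiber $\Phi$. The map $\pi_1(X_0)\to\pi_1(X)$ is onto. Let $Q$ be the algebraic group of characters of $X$ that are trivial on $\Phi$. Each $\rho\in Q$ descends to a character $\rho_0$ of $C_0$, which determines $\rho$. The group $Q$ contains the affine torus $S_C=g^*H^1(C,\mathbb C^*)$, and it contains $S$ by lemma 2.2.

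*Step 1: $V\subseteq Q$.* Suppose that $u$ is nontrivial on $\Phi$. Then $g_*\mathbb C_u=0$ on $C_0$. For each $\rho\in S$, the Leray spectral sequence gives
$$0\ne H^1(X,\mathbb C_{u\rho})\hookrightarrow H^1(X_0,\mathbb C_{u\rho})=H^0(C_0,R^1g_*\mathbb C_u\otimes\mathbb C_{\rho_0}).$$
So the finite rank local system $R^1g_*\mathbb C_u$ on $C_0$ has infinitely many nonisomorphic rank one subsystems. This is impossible.

*Step 2: $V\subseteq\tau S_C$ with $\tau$ torsion.* For each $y\in C-C_0$, choose a component of $g^{-1}(y)$ and let $\mu_y$ be its multiplicity. A small loop around this component is trivial in $X$, and its image winds $\mu_y$ times around $y$. Put $\mu=\prod\mu_y$. For every $\rho\in Q$, the character $\rho_0^\mu$ then extends to $C$, so $\rho^\mu\in S_C$. Hence $Q/S_C$ is finite, and the connected set $V$ lies in one coset $\tau S_C\subseteq Q$. Since $S_C$ is divisible, we can arrange that $\tau^\mu=1$.

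*Step 3: equality.* We have $1\ne S\subseteq S_C$, so the Euler characteristic $\chi(C)$ is at most $0$. If $C=\mathbb C^*$, then $\dim S_C\le1$, and so $S=S_C$. If $C$ is an elliptic curve, then $\dim S_C\le2$ and $\Lambda_{\mathbb C}\subseteq H^1(\hat X,\mathbb C)=H^{10}\oplus H^{01}$. By theorem 1.1, $\dim S$ is even, so again $S=S_C$.

In the remaining cases $\chi(C)<0$. For $\rho\in Q$, the sheaf $\mathcal F=g_*\mathbb C_\rho$ is a rank one local system on $C_0$. Its other stalks have dimension at most one. Indeed, the preimage of a small disc is connected, since the preimage of the punctured disc is connected and dense in it. Therefore
$$\chi(C,\mathcal F)=\chi(C_0)+\sum_{y\in C-C_0}\dim\mathcal F_y\le\chi(C)<0 .$$
Thus $H^1(C,\mathcal F)\neq0$, and this group injects into $H^1(X,\mathbb C_\rho)$ by the Leray spectral sequence. So $\tau S_C$ is an irreducible subset of $\Sigma^1(X)$ containing the component $V$, and the two are equal. ∎

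## References

[A1] D. Arapura, *Higgs line bundles, Green–Lazarsfeld sets, and maps of Kähler manifolds to curves*, Bull. Amer. Math. Soc. 26 (1992), 310–314.

[A2] D. Arapura, *Geometry of cohomology support loci for local systems I*, J. Algebraic Geom. 6 (1997), 563–597.

[ACM] E. Artal Bartolo, J. I. Cogolludo-Agustín, D. Matei, *Characteristic varieties of quasi-projective manifolds and orbifolds*, Geom. Topol. 17 (2013), 273–309.

[Ba1] W. Baily, *The decomposition theorem for V-manifolds*, Amer. J. Math. 78 (1956), 862–888.

[Ba2] W. Baily, *On the imbedding of V-manifolds in projective space*, Amer. J. Math. 79 (1957), 403–430.

[Be] A. Beauville, *Annulation du $H^1$ pour les fibrés en droites plats*, Lect. Notes in Math. 1507, Springer, 1992, 1–15.

[Bu] N. Budur, *Unitary local systems, multiplier ideals, and polynomial periodicity of Hodge numbers*, Adv. Math. 221 (2009), 217–250.

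[BW1] N. Budur, B. Wang, *Cohomology jump loci of quasi-projective varieties*, Ann. Sci. Éc. Norm. Supér. 48 (2015), 227–236.

[BW2] N. Budur, B. Wang, *Cohomology jump loci of quasi-compact Kähler manifolds*, Pure Appl. Math. Q. 16 (2020); arXiv:1702.02186.

[CDHP] J. Cao, Y. Deng, C. Hacon, M. Păun, *Hodge theory for local systems and cohomological support loci*, arXiv:2511.06773.

[D] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[Di] A. Dimca, *Characteristic varieties and constructible sheaves*, Rend. Lincei Mat. Appl. 18 (2007), 365–389.

[EV] H. Esnault, E. Viehweg, *Logarithmic de Rham complexes and vanishing theorems*, Invent. Math. 86 (1986), 161–194.

[GL1] M. Green, R. Lazarsfeld, *Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville*, Invent. Math. 90 (1987), 389–407.

[GL2] M. Green, R. Lazarsfeld, *Higher obstructions to deforming cohomology groups of line bundles*, J. Amer. Math. Soc. 4 (1991), 87–103.

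[L] A. Libgober, *Non vanishing loci of Hodge numbers of local systems*, Manuscripta Math. 128 (2009), 1–31.

[S] C. Simpson, *Subspaces of moduli spaces of rank one local systems*, Ann. Sci. Éc. Norm. Supér. 26 (1993), 361–401.

[T] K. Timmerscheidt, *Mixed Hodge theory for unitary local systems*, J. reine angew. Math. 379 (1987), 152–171.

[W] B. Wang, *Torsion points on the cohomology jump loci of compact Kähler manifolds*, Math. Res. Lett. 23 (2016), 545–563.
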